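\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\sh}{\mathrm{sh}}

\begin{document}

\title[Topological Complexity via Urysohn's Lemma]
{Topological Complexity of H-Spaces via Urysohn's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupton and Scherer proved that $\TC_{n+1}(X)=\cat(X^n)$ for every connected CW H-space $X$ and every $n\geq 1$. We give a short proof whose only tool is Urysohn's lemma. It uses no homotopy groups, cell structures or homotopy pullbacks, and it does not need James's theorem on algebraic loops. It applies to every normal, path-connected H-space.
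\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Farber's topological complexity \cite{Far03} counts the continuous rules needed to plan motion in a space. Rudyak's higher versions \cite{Rud10} do the same for motions with prescribed intermediate stops. For H-spaces, a theorem of Lupton and Scherer \cite{LS} reduces all these invariants to Lusternik--Schnirelmann category. The purpose of this note is to prove that theorem directly from the definitions.

Let us recall those definitions. An open subset of a space $X$ is \emph{categorical} if its inclusion into $X$ is null-homotopic, and $\cat(X)$ is the least $k$ such that $k+1$ categorical sets cover $X$. For $n\geq 1$, a \emph{motion planner} on an open set $V\subseteq X^{n+1}$ assigns continuously to each $(x_0,\dots,x_n)\in V$ a path $\alpha\colon[0,1]\to X$ with $\alpha(j/n)=x_j$ for all $j$. The \emph{higher topological complexity} $\TC_{n+1}(X)$ is the least $k$ such that $X^{n+1}$ is covered by $k+1$ open sets with motion planners, and $\TC(X)=\TC_2(X)$. Either invariant is $\infty$ if there is no finite cover of the required kind. An \emph{H-space} is a space $X$ with a continuous multiplication $(x,y)\mapsto x\cdot y$ and a point $e$ such that $x\mapsto x\cdot e$ and $y\mapsto e\cdot y$ are homotopic to the identity. No associativity is assumed.

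The main result, proved in Section~\ref{sec:TC}, is the following.

\begin{maintheorem}\label{thm:main}
If $X$ is a normal, path-connected H-space, then $\TC_{n+1}(X)=\cat(X^n)$ for all $n\geq 1$.
\end{maintheorem}

Connected CW complexes are path-connected and normal \cite[Appendix]{Hat02}, so this contains \cite[Th.1]{LS}.

For topological groups the equality is due to Farber \cite[Lem.8.2]{Far04} when $n=1$, and to Basabe, Gonz\'alez, Rudyak and Tamaki \cite{BGRT} in general. The difficulty with an H-space is to replace $x^{-1}y$. One needs a \emph{division}, that is, a map $d\colon X\times X\to X$ with $x\cdot d(x,y)\simeq y$. Lupton and Scherer take it from James's theorem \cite{Jam60} that homotopy classes of maps from a CW complex into a connected H-space form an algebraic loop. So do Jauhari and Oprea in their recent generalization \cite{JO}. For $n=1$, Garc\'{\i}a Calcines and Vandembroucq \cite{GV} start instead from the fact that the shear map is a homotopy equivalence; see also \cite[Sec.2]{FGLO}, where this case is traced to a result of Handel. The shortest argument we know is that of Mac\'{\i}as-Virg\'os and Mosquera-Lois \cite[Th.4.1]{MM}, again for $n=1$. They include a division in the definition of an H-space, so that James's theorem is still needed to reach the statement of \cite{LS}.

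Our proof removes this input. There is an upper bound to prove only when $\cat(X^n)$ is finite. In that case $X$ has a finite categorical cover, and \emph{the cover itself produces the division}. Over a categorical set the multiplication can be deformed to $(x,z)\mapsto z$, and then division there is trivial. A single pasting extends a division across one more such set (Lemma~\ref{lem:division}). With the division in hand, we finish by the argument of \cite{MM}, written for $n+1$ coordinates. The existence of a division in this generality is not new, since it follows from work of Dold \cite{Dol63} (see Remark~\ref{rem:compare}). What we contribute is the reduction to finite covers and the short construction, which make the whole proof elementary.

For completeness we also prove the second theorem of \cite{LS}. Here $\secat(f)$ is the least $k$ such that the target of $f$ is covered by $k+1$ open sets, over each of which $f$ has a homotopy section.

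\begin{maintheorem}[{\cite[Th.2]{LS}}]\label{thm:action}
Let $Y$ be path-connected with basepoint $e$, and let $a\colon X\times Y\to X$ be a map with $a(x,e)=x$ for all $x$. For $n\geq1$, define $\sh_{n+1}\colon X\times Y^n\to X^{n+1}$ by $\sh_{n+1}(x,y_1,\dots,y_n)=\big(x,a(x,y_1),\dots,a(x,y_n)\big)$. Then
$$\TC_{n+1}(X)+1\leq\big(\secat(\sh_{n+1})+1\big)\big(\cat(Y^n)+1\big).$$
\end{maintheorem}

Section~\ref{sec:basic} fixes notation and proves two standard facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:TC} and Theorem~\ref{thm:action} in Section~\ref{sec:action}. We close with a question in Section~\ref{sec:question}.

\section{Conventions and basic facts}\label{sec:basic}

Homotopies are free. We often name a map by its formula, so that $x\cdot d(x,y)\simeq y$ asserts a homotopy between two maps of $(x,y)$. For maps defined on a product $B\times X$, the words \emph{over $S$} refer to their restrictions to $S\times X$. The projections $X^{n+1}\to X$ are $p_0,\dots,p_n$.

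A motion planner on $V$ amounts to a homotopy $V\times[0,1]\to X$ that equals $p_j$ at time $j/n$. Hence, as observed in \cite{MM},
\begin{equation}\label{eq:planner}
\text{$V$ has a motion planner}\iff p_0\simeq p_1\simeq\dots\simeq p_n\ \text{ on $V$}.
\end{equation}
Likewise, if $X$ is path-connected and $e\in X$, an open set $U\subseteq X^n$ is categorical exactly when each of the $n$ projections is homotopic on $U$ to the constant map $e$.

\begin{lemma}\label{lem:lower}
If $X$ is path-connected and $n\geq1$, then $\cat(X)\leq\cat(X^n)\leq\TC_{n+1}(X)$.
\end{lemma}

\begin{proof}
If $U\subseteq X^n$ is categorical, then so is $\{x\in X\mid (x,e,\dots,e)\in U\}$. If $V\subseteq X^{n+1}$ has a motion planner, then $\{\mathbf{x}\in X^n\mid (e,\mathbf{x})\in V\}$ is categorical, by (\ref{eq:planner}). Both constructions take open covers to open covers.
\end{proof}

The second fact is the usual way of cutting off a homotopy.

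\begin{lemma}\label{lem:cut}
Let $B$ be normal, and let $N$ be a neighbourhood of a closed set $C\subseteq B$. If $f\colon B\times X\to X$ is homotopic over $N$ to a map $h\colon N\times X\to X$, then $f$ is homotopic to a map that equals $h$ over $C$.
\end{lemma}

\begin{proof}
Let $H_t$ be a homotopy over $N$ from $f$ to $h$. Choose an open set $O\supseteq C$ with $\overline{O}\subseteq N$, and a Urysohn function $\varphi\colon B\to[0,1]$ that is $1$ on $C$ and $0$ off $O$. The required homotopy is $H_{t\varphi(b)}(b,y)$ for $b\in\overline{O}$, and $f(b,y)$ for $b\notin O$.
\end{proof}

\section{Division and (Higher) Topological Complexity}\label{sec:TC}

We first construct the division.

\begin{lemma}\label{lem:division}
Let $X$ be a normal, path-connected H-space. If a closed set $B\subseteq X$ is covered by finitely many categorical subsets of $X$, then there is a map $d\colon B\times X\to X$ with $x\cdot d(x,y)\simeq y$.
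\end{lemma}

\begin{proof}
We induct on the number of sets. If there are none, then $B$ is empty. Otherwise let $U$ be one of the sets and $W$ the union of the others. As $B$ is normal, there is a Urysohn function $\lambda\colon B\to[0,1]$ that is $0$ off $W$ and $1$ off $U$. The closed sets
$$A=\{\lambda\geq\tfrac12\}\qquad\text{and}\qquad C=\{\lambda\leq\tfrac12\}$$
cover $B$. In $B$, the set $C$ has the neighbourhood $U\cap B$, and $A$ has the closed neighbourhood $N=\{\lambda\geq\frac14\}$, which lies in $W$.

Over $U$ we have $x\cdot z\simeq e\cdot z\simeq z$. By Lemma~\ref{lem:cut}, the multiplication $B\times X\to X$ is therefore homotopic to a map $(x,z)\mapsto x*z$ with
\begin{equation}\label{eq:C}
x*z=z\qquad\text{for }x\in C.
\end{equation}
By induction there is a map $d'\colon N\times X\to X$ with $y\simeq x\cdot d'(x,y)\simeq x*d'(x,y)$ over $N$. By Lemma~\ref{lem:cut} again, the projection $(x,y)\mapsto y$ is homotopic to a map $g\colon B\times X\to X$ with
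\begin{equation}\label{eq:A}
x*d'(x,y)=g(x,y)\qquad\text{for }x\in A.
\end{equation}
These two equations give $d'=g$ over $A\cap C$. So we may define $d$ to be $d'$ over $A$ and $g$ over $C$. Then $x*d(x,y)=g(x,y)$ holds over $A$ by (\ref{eq:A}) and over $C$ by (\ref{eq:C}). Hence, on all of $B\times X$,
\[
x\cdot d(x,y)\simeq x*d(x,y)=g(x,y)\simeq y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower}, it suffices to show that $\TC_{n+1}(X)\leq k$ whenever $X^n$ has a categorical cover $U_0,\dots,U_k$. In that case $\cat(X)$ is finite, by the same lemma, so Lemma~\ref{lem:division} with $B=X$ gives a division $d$. The open sets
$$V_i=\big\{(x_0,\dots,x_n)\ \big|\ \big(d(x_0,x_1),\dots,d(x_0,x_n)\big)\in U_i\big\},\qquad i=0,\dots,k,$$
cover $X^{n+1}$. Since $U_i$ is categorical, $d(x_0,x_j)\simeq e$ on $V_i$ for $j=1,\dots,n$. Thus, on $V_i$,
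$$x_j\simeq x_0\cdot d(x_0,x_j)\simeq x_0\cdot e\simeq x_0 .$$
By (\ref{eq:planner}), each $V_i$ has a motion planner.
\end{proof}

\begin{example}
To see where inverses come from, let $X$ be the circle group, covered by two arcs $W$ and $U$. In Lemma~\ref{lem:division} we may take $d'(x,y)=y$. For $x\in N\cap C$, the homotopy from $y$ to $x*d'(x,y)$ is then a loop. It goes from $y$ to $x\cdot y$ along the contraction of $W$, and returns along the contraction of $U$. As $x$ passes from $C$ towards $A$, the point $d(x,y)$ runs through this loop. The point $x$ itself is leaving $U$ and entering $W$, which is the opposite order. So $d$ has degree $-1$ in $x$, as $x^{-1}y$ does.
\end{example}

\begin{remark}\label{rem:compare}
The classical source of a division is the shear map $(x,z)\mapsto(x,x\cdot z)$. For a connected CW H-space, one checks that it induces isomorphisms of homotopy groups, uses that $X\times X$ has CW type, and applies J.~H.~C.~Whitehead's theorem to invert it \cite[p.461]{Whi78}. Given a numerable categorical cover, one can invert it instead by Dold's theorem that being a fibre homotopy equivalence is a local property \cite[Th.3.3]{Dol63}; compare Sibson's results on inverses \cite{Sib69}. Both routes give a two-sided homotopy inverse, which is more than Theorem~\ref{thm:main} requires.

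Lemma~\ref{lem:division} is in the spirit of Dold's patching, and of G.~W.~Whitehead's induction over a categorical cover in his nilpotency theorem \cite[Ch.X]{Whi78}. It is short because $x*d(x,y)=g(x,y)$ is an equality of maps. No homotopies have to be matched over $A\cap C$.
\end{remark}

\begin{remark}
Urysohn's lemma was applied only to closed subspaces of $X$, never to a product. The proof is therefore unchanged if products carry the compactly generated topology. Theorem~\ref{thm:main} also holds for any connected H-space of CW homotopy type, since both sides are homotopy invariants and an H-structure can be transported along a homotopy equivalence.
\end{remark}

\section{Actions and Local Divisions}\label{sec:action}

The last step above works equally well with divisions that exist only locally. This is the idea of the proof in \cite{LS}, and (\ref{eq:planner}) lets us dispense with the pullbacks used there.

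\begin{proof}[Proof of Theorem~\ref{thm:action}]
We may assume that the right-hand side is finite. Let $(s,d_1,\dots,d_n)\colon W\to X\times Y^n$ be a homotopy section of $\sh_{n+1}$ over an open set $W\subseteq X^{n+1}$. This means that $s\simeq p_0$ and $a(s,d_j)\simeq p_j$ on $W$, for $j=1,\dots,n$. Let $U\subseteq Y^n$ be categorical. On the open set $V=(d_1,\dots,d_n)^{-1}(U)$ we have
$$p_j\simeq a(s,d_j)\simeq a(s,e)=s\simeq p_0,$$
so $V$ has a motion planner. Now let $W$ range over a cover of $X^{n+1}$ by $\secat(\sh_{n+1})+1$ such sets, and $U$ over a cover of $Y^n$ by $\cat(Y^n)+1$ categorical sets. The resulting sets $V$ cover $X^{n+1}$.
\end{proof}

\section{An Open Question}\label{sec:question}

Normality was used only to cut the cover down and to construct the functions $\lambda$ and $\varphi$. Does $\TC_{n+1}(X)=\cat(X^n)$ hold for every path-connected H-space, with no separation hypothesis? We do not know. By the proof of Theorem~\ref{thm:main}, a counterexample would have finite category and admit no division.

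\end{document}
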